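\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf Scattered Nodes Admit Uniformly Stable Semi--Lagrangian Schemes of Any Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
A semi--Lagrangian scheme for a transport equation {\em reconstructs} a function
from nodal values and evaluates it at the feet of the characteristics.
Its error analysis needs {\em stability}, a bound for the product of arbitrarily
many such steps. For local reconstructions of high order, such bounds have
relied on the translation invariance of uniform grids. This paper proves them for
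arbitrary scattered nodes, in any dimension and for any order. The
reconstruction is a local polynomial least--squares fit with a fixed amount of
{\em oversampling}. The scheme is linear and explicit, traces one characteristic per
node, and is stable in all $L_p$ norms, including the maximum norm. The
Courant number is unrestricted, and the velocity need only be Lipschitz continuous.
The unmodified moving least squares method has the same stability if the
oversampling grows like the logarithm of the number of steps.
The error bounds known from uniform grids follow. The examples are
transport of Lipschitz data and the Vlasov--Poisson system on unstructured meshes.

\section{Introduction and Summary}\label{SecIntro}

We study the transport equation
\begin{equation}\label{eqTransport}
\partial_t\varphi+b(t,x)\cdot\nabla\varphi=0\qquad\hbox{on }\R^d .
\end{equation}
A {\em semi--Lagrangian} scheme stores values $u_i^n\approx\varphi(t_n,x_i)$ at
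nodes $x_i$ and advances them by
\begin{equation}\label{eqSL}
u_i^{n+1}=(Ru^n)(X_n(x_i)).
\end{equation}
Here $X_n$ follows the characteristics backwards over one time step $\tau$,
and the linear map $R$ turns nodal values into a function. If the nodes have
spacing $h$, the reconstruction error is $O(h^k)$, and the characteristics are traced to order
$q$, the expected error is $O(\tau^q+h^k/\tau)$ \cite{FF98,FF14}.
This bound requires stability.

For nonnegative reconstruction weights, stability in the maximum norm
is obvious. Such weights cannot reproduce quadratic polynomials between the nodes,
so they give $k\le2$. With negative weights, a single step can amplify the
data by a factor that does not tend to one with $h$ or $\tau$.
It has been an open problem to find a local reconstruction of order $k>2$
for which \eqref{eqSL} is provably stable on general unstructured nodes.

The state of the art, to my knowledge, is as follows.
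On uniform grids there are $L_2$ stability proofs for constant and for variable
velocities \cite{BM08,Fer13,FM20}, refined error bounds \cite{CDM13}, and
maximum norm results for constant velocities \cite{Tho65,Des09}.
On unstructured triangulations, convergence is proved for piecewise linear
interpolation \cite{Bes04}. Schemes of higher order are in use on unstructured nodes
\cite{BS03,SW18}, with experimental evidence for their stability.
Lagrange--Galerkin methods are $L_2$ stable if integrals are evaluated exactly,
but quadrature, which reduces them to point evaluations, can make them unstable
\cite{MPS88}. Finally, interpolants that minimize a Sobolev seminorm do not increase that
seminorm. This is the basis of Hermite methods on tensor product grids \cite{GHL06}.
On scattered nodes the argument calls for global splines and smooth velocities,
and it gives no $L_p$ stability.

Section \ref{SecRec} defines the reconstruction. It is a moving least squares fit
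\cite{LS81,Wen05} on a scale $H$ that is a fixed multiple of $h$, combined with
a general evaluation functional as in \cite{MSD12}.
Section \ref{SecSteps} defines the scheme and states the stability theorem.

Section \ref{SecOver} shows that oversampling makes the reconstruction
close to a dissipative convolution. Closeness alone would allow a growth like
$(1+Ch/H)^n$. The decisive fact is that the difference annihilates polynomials
of one degree {\em more} than the convolution reproduces. Section \ref{SecKer}
estimates the powers of the convolution, as in \cite{Tho65}, and their
commutators with the flow, as in \cite{DL89}. Section \ref{SecNorm} uses this to
build a norm in which the dissipation absorbs the effect of irregular
nodes. The construction is related to the Miyadera--Voigt perturbation
theory of semigroups \cite{Voi77}, and the use of dissipation to control
variable coefficients goes back to Kreiss \cite{Kre64}.
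Section \ref{SecProof} completes the proof, Section \ref{SecConv} derives error bounds,
and Section \ref{SecEx} contains the examples.

For every $m\ge1$ and every dimension, the results are:
\begin{enumerate}
\item There is a local reconstruction of order $2m$, independent of the velocity and
the time step, for which \eqref{eqSL} is stable in all $L_p$, $1\le p\le\infty$.
The constants do not depend on the nodes or the Courant number.
\item The same holds for plain moving least squares of degree $2m-1$, with a truncated
Gaussian weight, if $H/h$ is a large multiple of the logarithm of the number of steps.
\item With a simple correction for Courant numbers below one, the maximum norm error
for smooth solutions is $O(\tau^q+\min\{h^{2m}/\tau,\,h^{2m-1}\})$.
\item For Lipschitz data and velocities, it is $O(\tau^q+h^{1-1/(2m)})$.
\end{enumerate}
Several things are left open. The reconstruction does not interpolate, and no claim is made
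for finite element interpolation. Boundaries are not treated, mass is not conserved exactly,
and the single scale $H$ takes no advantage of local refinement.
The required ratio $H/h$ depends only on $d$, $m$ and the weight function,
but it is not computed here.

\section{Nodes, Data, and Reconstruction}\label{SecRec}

\begin{Definition}\label{DefNodes}
A {\em node system of width $h$} is a locally finite family of points $x_i\in\R^d$
together with a measurable partition of $\R^d$ into cells $V_i$ of volume $\omega_i>0$,
such that $|y-x_i|\le h$ for all $y\in V_i$.
\end{Definition}

Voronoi cells of a point set with fill distance $h$ qualify, and so do the dual
cells of a triangulation with diameters at most $h$. We assume neither separation nor shape regularity.
Data $u=(u_i)$ carry the norms
$$
\|u\|_p=\Big(\sum_i\omega_i|u_i|^p\Big)^{1/p},\qquad \|u\|_\infty=\sup_i|u_i| .
$$
For functions, $\|\cdot\|_p$ is the $L_p(\R^d)$ norm, and $Sf=(f(x_i))$ denotes sampling.
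The polynomials of degree at most $k$ form the space $\Pi_k$.

Fix $m\ge1$ and a radial weight $W\in C_c^\infty(\R^d)$ with $W\ge0$ and $W\ne0$,
supported in the ball of radius $\rho$ about the origin. There is exactly one kernel
$K\in W\cdot\Pi_{2m-1}$ with
\begin{equation}\label{eqMoments}
\int K(y)Q(y)\,dy=Q(0)\qquad\hbox{for all }Q\in\Pi_{2m-1}.
\end{equation}
By uniqueness it is radial. We write $\hat K(\xi)=\int K(y)e^{-iy\cdot\xi}dy$.

\begin{Definition}\label{DefDiss}
The weight $W$ is {\em dissipative} if there is $c>0$ with
\begin{equation}\label{eqDiss}
|\hat K(\xi)|\le1-c\min\{|\xi|^{2m},1\}\qquad\hbox{for all }\xi\in\R^d .
\end{equation}
\end{Definition}

\begin{Lemma}\label{LemGauss}
Let $\chi\in C_c^\infty(\R^d)$ be radial, nonnegative, and equal to one near the origin.
Then $W_L(y)=e^{-|y|^2/2}\chi(y/L)$ is dissipative for all large $L$.
\end{Lemma}

\noindent{\bf Proof}: For the untruncated Gaussian, the kernel $K_\infty$ is the
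classical one \cite{MS07} with
$$
\hat K_\infty(\xi)=e^{-s}\sum_{j<m}\frac{s^j}{j!},\qquad s=|\xi|^2/2 .
$$
Indeed, the inverse transform is the Gaussian times a polynomial of degree $2m-2$, and
$\hat K_\infty=1+O(|\xi|^{2m})$ gives \eqref{eqMoments}. The function $\hat K_\infty$
is positive, and $1-\hat K_\infty=e^{-s}\sum_{j\ge m}s^j/j!$. So it satisfies \eqref{eqDiss}.

As $L\to\infty$, the weights $W_L$ converge to the Gaussian in the Schwartz space.
Their moment matrices converge, and hence their kernels $K_L$ tend to $K_\infty$ in the Schwartz space.
By \eqref{eqMoments}, all derivatives of $\hat K_L-\hat K_\infty$ of order below $2m$
vanish at the origin. Taylor's formula now gives
$|\hat K_L-\hat K_\infty|\le o(1)\min\{|\xi|^{2m},1\}$.\qed

\bigskip\noindent
From here on, $W$ is a fixed dissipative weight. Choose a scale $H>0$ and
$r\in\{2m,\,2m+1\}$. For given data $u$ and $x\in\R^d$, let $Q_x\in\Pi_{r-1}$ minimize
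$$
\sum_i\omega_i\,W\Big(\frac{x_i-x}{H}\Big)\,|u_i-Q(x_i)|^2
$$
over $Q\in\Pi_{r-1}$, and set
\begin{equation}\label{eqR}
Ru(x)=\int K(y)\,Q_x(x+Hy)\,dy .
\end{equation}
Lemma \ref{LemOver} will show that $Q_x$ is unique if $h/H$ is small.
No integration is needed to evaluate \eqref{eqR}:
\begin{itemize}
\item For $r=2m$ we get $Ru(x)=Q_x(x)$, the {\em plain} moving least squares approximation.
\item For $r=2m+1$, radial symmetry gives $Ru(x)=Q_x(x)+\gamma H^{2m}\Delta^mQ_x$
with a constant $\gamma$ determined by $W$. We call this the {\em corrected} reconstruction.
\end{itemize}
Both versions reproduce $\Pi_{2m-1}$ and use only nodes within distance $\rho H$ of $x$.
For quasi--uniform nodes and fixed $H/h$, the work per evaluation is bounded.

\section{Semi--Lagrangian Steps}\label{SecSteps}

For a map $X:\R^d\to\R^d$ and a number $\theta\in[0,1]$, define a {\em step} $T$ by
\begin{equation}\label{eqStep}
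(Tu)_i=Ru(X(x_i))+(1-\theta)\big(u_i-Ru(x_i)\big).
\end{equation}
For $\theta=1$ this is \eqref{eqSL}. For $\theta<1$, part of the reconstruction residual
is carried over, much as in the FLIP particle method \cite{BR86}. This prevents
a loss of accuracy when the time step is very small.

\begin{Definition}\label{DefStep}
A step is {\em admissible with deformation $\delta$} if
\begin{enumerate}
\item $\Lip(X-\id)\le\delta\le1/2$, and
\item either $\theta=1$, or $|X(x)-x|\le\theta h$ for all $x$.
\end{enumerate}
\end{Definition}

For a Lipschitz velocity we have $\delta=O(\tau)$, regardless of $h$.
The choice $\theta=1$ is allowed for displacements of any size.
The smallest allowed $\theta$ is the Courant number, capped at one.

The following theorem is the main result. Its proof takes
Sections \ref{SecOver}--\ref{SecProof}.

\begin{Theorem}\label{TheStab}
There are constants $\varepsilon_0>0$ and $C$, depending only on $d$, $m$ and $W$,
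with the following property. Take any node system of width $h$, and any admissible steps
$T_0,\ldots,T_{n-1}$ with deformations $\delta_0,\ldots,\delta_{n-1}$. Assume that
$$
\begin{array}{ll}
h/H\le\varepsilon_0&\hbox{for the corrected reconstruction},\\[1mm]
h/H\le\varepsilon_0/\log(2+n)&\hbox{for the plain reconstruction}.
\end{array}
$$
Then, for all $1\le p\le\infty$ and all data $u$,
$$
\|T_{n-1}\cdots T_0\,u\|_p\le C\exp\Big(C\sum_{k<n}\delta_k\Big)\,\|u\|_p .
$$
\end{Theorem}

In the proof we rescale to $H=1$, which leaves the deformations and the assertion unchanged.
The width of the node system becomes $\varepsilon=h/H\le1$.
The letters $c$ and $C$ denote positive constants depending only on $d$, $m$ and $W$.
Convolution with the kernel $K$ is also denoted by $K$.

\section{Oversampling}\label{SecOver}

Fix $p$, put $\ell=r+d+1$, and define
$$
\|v\|_Y=\sum_{|\alpha|\le\ell}\|\partial^\alpha v\|_p,\qquad
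a(v)=\sum_{r\le|\alpha|\le\ell}\|\partial^\alpha v\|_p .
$$
The interpolation inequality for intermediate derivatives, whose constant is uniform in $p$, gives
\begin{equation}\label{eqInter}
\|v\|_Y\le C\big(\|v\|_p+a(v)\big).
\end{equation}
All dependence on the nodes is contained in the operator
$$
E=RS-K .
$$
Let $B_x$ be the ball of radius $\rho+2$ about $x$.

\begin{Lemma}\label{LemOver}
If $\varepsilon$ is below a constant depending only on $d$, $m$ and $W$, then $Ru$ is well defined
and smooth. For $|\alpha|\le\ell$ we have
\begin{equation}\label{eqRloc}
|\partial^\alpha Ru(x)|\le C\sum_{|x_i-x|\le\rho}\omega_i|u_i|,
\qquad\hbox{and hence}\qquad \|Ru\|_Y\le C\|u\|_p .
\end{equation}
Every locally Lipschitz function $f$ satisfies
\begin{equation}\label{eqEloc}
|\partial^\alpha Ef(x)|\le C\varepsilon\inf_{Q\in\Pi_{r-1}}\|f-Q\|_{W^{1,\infty}(B_x)} .
\end{equation}
\end{Lemma}

\noindent{\bf Proof}: If $F$ is Lipschitz and vanishes for $|y-x|>\rho$, then
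\begin{equation}\label{eqRiemann}
\Big|\sum_i\omega_iF(x_i)-\int F\Big|
\le\sum_i\int_{V_i}|F(x_i)-F(y)|\,dy\le C\varepsilon\Lip(F),
\end{equation}
because all contributing cells lie in $B_x$.

Let $\pi(y)$ be the column of monomials of degree below $r$. The matrix
$M=\int W\pi\pi^T$ is positive definite. Put
\begin{align*}
M_h(x)&=\sum_i\omega_i\,(W\pi\pi^T)(x_i-x),\\
\mu_h(x)&=\sum_i\omega_i\,(W\pi)(x_i-x)\,u_i .
\end{align*}
By \eqref{eqRiemann}, the matrix $M_h-M$ and its derivatives up to order $\ell$ are $O(\varepsilon)$.
So $M_h$ is invertible for small $\varepsilon$, and the same bounds hold for $MM_h^{-1}-I$.
The normal equations give $Q_x(x+y)=\pi(y)^TM_h(x)^{-1}\mu_h(x)$.
Since $K=W\kappa^T\pi$ for some vector $\kappa$, formula \eqref{eqR} becomes
$$
Ru=\kappa^TMM_h^{-1}\mu_h .
$$
This proves the pointwise bound in \eqref{eqRloc}. Its right--hand side is at most
$C\int_{B_x}\sum_i|u_i|1_{V_i}$, so Young's inequality gives the norm bound.

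Now take $u=Sf$ and $\mu(x)=\int(W\pi)(y-x)f(y)\,dy$. Since $K$ is even, $Kf=\kappa^T\mu$, and
$$
Ef=\kappa^T(MM_h^{-1}-I)\mu_h+\kappa^T(\mu_h-\mu).
$$
Differentiation and \eqref{eqRiemann} give
$|\partial^\alpha Ef(x)|\le C\varepsilon\|f\|_{W^{1,\infty}(B_x)}$.
For $f=Q\in\Pi_{r-1}$ the fit is exact, so \eqref{eqR} shows $RSQ=KQ$.
Thus $EQ$ vanishes identically, and \eqref{eqEloc} follows.\qed

\section{Powers of the Kernel}\label{SecKer}

For $j\ge1$, let $K_j$ be the kernel of the operator $K^j$, and put $\sigma_j=j^{1/(2m)}$.

\begin{Lemma}\label{LemPow}
For $|\alpha|\le\ell+1$ and $j\ge1$,
$$
|\partial^\alpha K_j(z)|\le C\sigma_j^{-d-|\alpha|}\,(1+|z|/\sigma_j)^{-d-2}.
$$
In particular, $\|\partial^\alpha K^jv\|_p\le Cj^{-|\alpha|/(2m)}\|v\|_p$.
\end{Lemma}

\noindent{\bf Proof}: Write $\sigma=\sigma_j$. By Fourier inversion it suffices to show that the functions
$\eta\mapsto\hat K(\eta/\sigma)^j$ form a bounded subset of the Schwartz space.
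A derivative of order $\beta$ is a sum of boundedly many terms, each of modulus at most
$$
C_\beta\,|\hat K(\xi)|^{j-k}\prod_{l=1}^k j\,\sigma^{-|\beta_l|}\,|\partial^{\beta_l}\hat K(\xi)|,
\qquad\xi=\eta/\sigma,
$$
where $0\le k\le\min\{j,|\beta|\}$ and $1\le|\beta_l|\le|\beta|$.

Let $|\xi|\le1$. By \eqref{eqMoments},
$|\partial^{\beta_l}\hat K(\xi)|\le C_\beta|\xi|^{\max\{2m-|\beta_l|,0\}}$.
Since $j=\sigma^{2m}$, each factor of the product is at most $C_\beta(1+|\eta|)^{2m}$.
By \eqref{eqDiss}, $|\hat K(\xi)|^{j-k}\le C_\beta\exp(-c|\eta|^{2m})$.

Let $|\xi|\ge1$. At least one factor is $\hat K$ or a derivative of it, and decays faster
than any power of $|\xi|$. By \eqref{eqDiss}, the other factors contribute a power of $j$
times a quantity that decays exponentially in $j$. So the term decays faster than
any power of $|\eta|=\sigma|\xi|$, uniformly in $j$.\qed

\bigskip\noindent
Now let $\Lip(X-\id)\le\delta\le1/2$. Then $X$ is a bi--Lipschitz bijection of $\R^d$.
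Its Jacobian determinant is at least $(1-\delta)^d$ and differs from one by at most $C\delta$,
almost everywhere. Consequently,
\begin{equation}\label{eqComp}
\|f\circ X\|_p\le(1+C\delta)\|f\|_p,\qquad
\|f\circ X-f\|_p\le C\sup|X-\id|\;\|\nabla f\|_p .
\end{equation}
The second bound follows by applying the first to the maps $\id+t(X-\id)$, $0\le t\le1$.

\begin{Lemma}\label{LemComm}
For $|\alpha|\le\ell$ and $j\ge1$,
$$
\|\partial^\alpha K^j(v\circ X)-(\partial^\alpha K^jv)\circ X\|_p
\le C\,\delta\,j^{-|\alpha|/(2m)}\,\|v\|_p .
$$
\end{Lemma}

\noindent{\bf Proof}: Put $k=\partial^\alpha K_j$. After a change of variables, the
difference at $x$ equals
$$
\int\big[k(x-y)-k(X(x)-X(y))\det\nabla X(y)\big]\,v(X(y))\,dy .
$$
The two arguments of $k$ differ by at most $\delta|x-y|\le|x-y|/2$.
By the mean value theorem and Lemma \ref{LemPow}, the bracket is at most
$$
C\delta\,\sigma_j^{-d-|\alpha|}\,(1+|x-y|/\sigma_j)^{-d-1}
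$$
in modulus. Young's inequality and \eqref{eqComp} finish the proof.\qed

\section{A Norm That Records Dissipation}\label{SecNorm}

Put $J=\infty$ for the corrected reconstruction and $J=n\ge1$ for the plain one, with $1/\infty=0$. Define
\begin{equation}\label{eqLambda}
\Lambda=\sum_{0\le j<J}(1+j)^{-r/(2m)}\ge1 .
\end{equation}
For $r=2m+1$ the series converges and $\Lambda\le C$. This is the purpose of the
additional polynomial degree. For $r=2m$ we have $\Lambda\le C\log(2+n)$.
In both cases the hypothesis of Theorem \ref{TheStab} implies
\begin{equation}\label{eqSmall}
\varepsilon\Lambda\le C\varepsilon_0 .
\end{equation}
We measure reconstructed functions in the norm
$$
N(v)=\sup_{j\ge0}\|K^jv\|_p+\frac1\Lambda\sum_{0\le j<J}a(K^jv).
$$
Lemma \ref{LemPow} gives $a(K^jv)\le Cj^{-r/(2m)}\|v\|_p$ for $j\ge1$. Together with
\eqref{eqInter}, this shows
\begin{equation}\label{eqEquiv}
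\|v\|_p\le N(v)\le C\|v\|_Y\le C\Lambda\,N(v).
\end{equation}
Replacing $v$ by $Kv$ does not increase the supremum. In the sum it removes $a(v)$
and, if $J$ is finite, adds $a(K^Jv)\le C\|v\|_p/J$. Hence
\begin{equation}\label{eqDrop}
N(Kv)\le(1+C/J)\,N(v)-a(v)/\Lambda .
\end{equation}

This gain persists under transport. Given an admissible step, consider its
continuous counterpart
$$
Gv=K(v\circ X)+(1-\theta)(v-Kv).
$$

\begin{Lemma}\label{LemG}
For every admissible step with deformation $\delta$,
$$
N(Gv)\le(1+C\delta+C/J)\,N(v)-\theta\,(1/\Lambda-C\varepsilon)\,a(v).
$$
\end{Lemma}

\noindent{\bf Proof}: Put $z=\theta Kv+(1-\theta)v$. By \eqref{eqDrop} and the triangle inequality,
\begin{equation}\label{eqNz}
N(z)\le(1+C/J)\,N(v)-\theta\,a(v)/\Lambda .
\end{equation}
The norm $N$ is built from the operators $D=\partial^\alpha K^j$, with $j\ge0$ and
either $\alpha=0$ or $r\le|\alpha|\le\ell$. We claim that each of them satisfies
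\begin{equation}\label{eqTerm}
\|DGv\|_p\le(1+C\delta)\|Dz\|_p
+C(1+j)^{-|\alpha|/(2m)}\big(\delta\|v\|_p+\theta\varepsilon\,a(v)\big).
\end{equation}
Let $g=(1-\theta)D(v-Kv)$, so that $Dz=DKv+g$.
Lemma \ref{LemComm}, applied to $DK=\partial^\alpha K^{j+1}$, gives
$$
DGv=(DKv)\circ X+g+e,\qquad\|e\|_p\le C\delta(1+j)^{-|\alpha|/(2m)}\|v\|_p .
$$
If $\theta=1$, then $g=0$, and \eqref{eqTerm} follows from \eqref{eqComp}.
So let $\theta<1$, in which case $|X-\id|\le\theta\varepsilon$.

If $j\ge1$ or $\alpha=0$, write
$$
DGv=(Dz)\circ X+(g-g\circ X)+e .
$$
By \eqref{eqMoments} and Taylor's formula,
$\|\nabla(v-Kv)\|_p\le C\|\nabla^{2m+1}v\|_p\le C\,a(v)$.
Lemma \ref{LemPow} then gives $\|\nabla g\|_p\le C(1+j)^{-|\alpha|/(2m)}a(v)$,
and \eqref{eqComp} proves \eqref{eqTerm}.

If $j=0$ and $|\alpha|\ge r$, write instead
$$
DGv=Dz+\big((DKv)\circ X-DKv\big)+e .
$$
Here $\|\nabla DKv\|_p\le\|\nabla K\|_1\|\partial^\alpha v\|_p\le C\,a(v)$,
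and \eqref{eqComp} again proves \eqref{eqTerm}.

Take the supremum of \eqref{eqTerm} for $\alpha=0$, and sum it over $0\le j<J$ and the other $\alpha$.
By \eqref{eqLambda} we obtain
$$
N(Gv)\le(1+C\delta)N(z)+C\delta\|v\|_p+C\theta\varepsilon\,a(v).
$$
The assertion follows from \eqref{eqNz}, which also gives $N(z)\le CN(v)$.\qed

\section{Stability}\label{SecProof}

Let $v=Ru$ and $f=v\circ X-(1-\theta)v$. Then \eqref{eqStep} reads $Tu=(1-\theta)u+Sf$.
Applying $R$ and using $RS=K+E$, we get the two identities
\begin{equation}\label{eqSplit}
RTu=Gv+Ef,\qquad Tu=(1-\theta)u+Sf .
\end{equation}
It remains to estimate $Ef$ and $Sf$.

\begin{Lemma}\label{LemRem}
For every admissible step with deformation $\delta$,
\begin{align}
\|Ef\|_Y&\le C\varepsilon\big(\theta\,a(v)+\delta\,\|v\|_Y\big),\label{eqEf}\\
\|Sf\|_p&\le C\theta\big(\|v\|_p+\varepsilon\,\|v\|_Y\big).\label{eqSf}
\end{align}
\end{Lemma}

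\noindent{\bf Proof}: For a function $g$, let $g^\sharp(x)$ be the supremum of $|g|$ over the
ball of radius $2\rho+4$ about $x$. The embedding $W^{d,1}\subset L_\infty$ on that ball,
Young's inequality, and \eqref{eqComp} give
\begin{equation}\label{eqSharp}
\|g^\sharp\circ X\|_p\le C\sum_{|\beta|\le d}\|\partial^\beta g\|_p .
\end{equation}
Fix $x$ and put $s=X(x)-x$. Split $f=f_1+f_2$ with
$$
f_1(y)=v(X(y))-v(y+s),\qquad f_2(y)=v(y+s)-(1-\theta)v(y).
$$
On $B_x$ we have $|X(y)-y-s|\le\delta|y-x|$ and $|\nabla X-I|\le\delta$. Therefore
$$
\|f_1\|_{W^{1,\infty}(B_x)}\le C\delta\,\big(|\nabla v|+|\nabla^2v|\big)^\sharp(X(x)).
$$
Next, $f_2=\theta\,v(\cdot+s)+(1-\theta)\big(v(\cdot+s)-v\big)$. The last term vanishes if $\theta=1$,
and otherwise $|s|\le\theta$. In both cases Taylor's formula gives
$$
\inf_{Q\in\Pi_{r-1}}\|f_2-Q\|_{W^{1,\infty}(B_x)}\le C\sup_{B_x}|\nabla^rf_2|
\le C\theta\,\big(|\nabla^rv|+|\nabla^{r+1}v|\big)^\sharp(X(x)).
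$$
Insert these two bounds into \eqref{eqEloc} and take $L_p$ norms with respect to $x$.
Since $\ell=r+1+d$, inequality \eqref{eqSharp} yields \eqref{eqEf}.

For \eqref{eqSf}, let $y\in V_i$ and write
$$
f(x_i)=\theta\,v(X(x_i))+(1-\theta)\big(v(X(x_i))-v(x_i)\big).
$$
We have $|X(x_i)-X(y)|\le3\varepsilon/2$, and $|X(x_i)-x_i|\le\theta\varepsilon$ unless $\theta=1$. So
$$
|f(x_i)|\le\theta\,|v(X(y))|+C\theta\varepsilon\,|\nabla v|^\sharp(X(y)).
$$
Take $L_p$ norms with respect to $y$, and use \eqref{eqComp} and \eqref{eqSharp}.\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{TheStab}}:
By \eqref{eqEquiv} and \eqref{eqSmall}, $\varepsilon\|v\|_Y\le CN(v)$.
We combine \eqref{eqSplit}, Lemma \ref{LemG} and \eqref{eqEf}, using $N(Ef)\le C\|Ef\|_Y$. The result is
$$
N(RTu)\le(1+C\delta+C/J)\,N(Ru)-\theta\,(1/\Lambda-C\varepsilon)\,a(Ru).
$$
Choose $\varepsilon_0$ so small that Lemma \ref{LemOver} applies and that
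\eqref{eqSmall} implies $C\varepsilon\le1/\Lambda$ in this inequality.
The last term can then be dropped.

Put $u^0=u$ and $u^{k+1}=T_ku^k$. Since $n/J\le1$, and since $N(Ru^0)\le C\|u\|_p$ by
\eqref{eqRloc} and \eqref{eqEquiv}, iteration gives
$$
N(Ru^k)\le C\exp\Big(C\sum_{j<n}\delta_j\Big)\|u\|_p,\qquad 0\le k\le n .
$$
The second identity in \eqref{eqSplit} and \eqref{eqSf} give
$$
\|u^{k+1}\|_p\le(1-\theta_k)\|u^k\|_p+\theta_k\,CN(Ru^k)
\le\max\{\|u^k\|_p,\;CN(Ru^k)\},
$$
where $\theta_k$ is the parameter of $T_k$. Induction on $k$ proves the theorem.\qed

\section{Convergence}\label{SecConv}

We return to the original scale. From now on we use the corrected reconstruction with
$H=h/\varepsilon_0$. Constants may also depend on the problem and on the final time $t_*$,
but not on $h$, $\tau$ or the nodes.

\begin{Lemma}\label{LemCons}
For every admissible step and every $g\in W^{2m,\infty}_{\rm loc}(\R^d)$,
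$$
\|RSg-g\|_\infty\le Ch^{2m}\|\nabla^{2m}g\|_\infty,\qquad
\|TSg-S(g\circ X)\|_\infty\le C\theta h^{2m}\|\nabla^{2m}g\|_\infty .
$$
\end{Lemma}

\noindent{\bf Proof}: Put $e=RSg-g$. The operator $RS$ reproduces $\Pi_{2m-1}$.
Subtracting a local Taylor polynomial and using the rescaled form of \eqref{eqRloc}, we get
$$
\|e\|_\infty+H\|\nabla e\|_\infty\le CH^{2m}\|\nabla^{2m}g\|_\infty .
$$
By \eqref{eqStep}, $TSg-S(g\circ X)$ consists of the samples of
$\theta\,e\circ X+(1-\theta)(e\circ X-e)$. The last term vanishes for $\theta=1$,
and is at most $\theta h\|\nabla e\|_\infty$ otherwise.\qed

\bigskip\noindent
Let $b$ be bounded, continuous, and uniformly Lipschitz in $x$.
Put $t_n=n\tau$, and let $\Phi_n$ be the flow of $b$ from $t_{n+1}$ back to $t_n$.
The solution of \eqref{eqTransport} satisfies $\varphi(t_{n+1})=\varphi(t_n)\circ\Phi_n$.
Assume that the computed characteristics obey
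\begin{equation}\label{eqTrace}
\Lip(X_n-\id)\le C_0\tau\le\tfrac12,\qquad|X_n-\id|\le C_0\tau,\qquad
|X_n-\Phi_n|\le C_0\tau^{q+1}.
\end{equation}
An explicit Runge--Kutta method of order $q$ achieves this for small $\tau$ if $b$ is smooth enough.
Start from $u^0=S\varphi(0)$, and use the steps \eqref{eqStep} with $X=X_n$ and
$$
\theta=\min\{1,\;C_0\tau/h\}.
$$

\begin{Theorem}\label{TheConv}
If $\varphi(t)$ is bounded in $W^{2m,\infty}(\R^d)$ for $0\le t\le t_*$, then
$$
\max_{t_n\le t_*}\|u^n-S\varphi(t_n)\|_\infty
\le C\Big(\tau^q+\min\Big\{\frac{h^{2m}}{\tau},\;h^{2m-1}\Big\}\Big).
$$
\end{Theorem}

\noindent{\bf Proof}: The steps are admissible, and their deformations sum to at most $C_0t_*$.
By Lemma \ref{LemCons} and \eqref{eqTrace},
$$
\|T_nS\varphi(t_n)-S\varphi(t_{n+1})\|_\infty\le C(\theta h^{2m}+\tau^{q+1}).
$$
The error is a sum of at most $t_*/\tau$ such local errors, each multiplied by a product
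of later steps. Theorem \ref{TheStab} bounds these products.\qed

\bigskip\noindent
This is the form of the bound in \cite{CDM13} for uniform grids.
For the plain reconstruction with $H=h\log(2+t_*/\tau)/\varepsilon_0$, the same proof
applies, and the second term gains a factor $\log^{2m}(2+t_*/\tau)$.

\section{Examples}\label{SecEx}

\subsection{Lipschitz Data}

A Lipschitz velocity does not preserve higher smoothness of the solution.
Theorem \ref{TheStab} needs none, and a high order still improves the rate.

\begin{Corollary}\label{CorLip}
If $\varphi(0)$ is only bounded and Lipschitz, the scheme of Section \ref{SecConv} satisfies
$$
\max_{t_n\le t_*}\|u^n-S\varphi(t_n)\|_\infty\le C\big(\tau^q+h^{1-1/(2m)}\big).
$$
\end{Corollary}

\noindent{\bf Proof}: The functions $\varphi(t)$ are uniformly Lipschitz. Let $g_n$ be the
mollification of $\varphi(t_n)$ at a scale $\eta$. Then
$$
\|g_n-\varphi(t_n)\|_\infty\le C\eta,\qquad\|\nabla g_n\|_\infty\le C,\qquad
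\|\nabla^{2m}g_n\|_\infty\le C\eta^{1-2m}.
$$
Since $|\Phi_n(x-z)-(\Phi_n(x)-z)|\le C\tau|z|$, we also have
$\|g_{n+1}-g_n\circ\Phi_n\|_\infty\le C\tau\eta$. So
$$
\|T_nSg_n-Sg_{n+1}\|_\infty\le C\big(\theta h^{2m}\eta^{1-2m}+\tau\eta+\tau^{q+1}\big).
$$
We sum as before and use $\theta/\tau\le C_0/h$. The total error is at most
$C(\tau^q+\eta+(h/\eta)^{2m-1})$. Now take $\eta=h^{1-1/(2m)}$.\qed

\bigskip\noindent
If $b$ is Lipschitz in $(t,x)$, Euler's method gives $q=1$, and any $\tau=O(h)$ yields the rate
$h^{1-1/(2m)}$. This is the classical rate for difference schemes of order $2m-1$ with constant
velocity on uniform grids \cite{BTW75}. The upwind scheme on unstructured meshes
has order essentially $1/2$ for such data \cite{Mer08}.

\subsection{The Vlasov--Poisson System}

Consider
$$
\partial_tf+\xi\,\partial_xf+\mathcal E\,\partial_\xi f=0,\qquad
\partial_x\mathcal E=\int f\,d\xi-\int_0^1\!\!\int f\,d\xi\,dx,\qquad
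\int_0^1\mathcal E\,dx=0,
$$
with period one in $x$. Assume that $f$ is a smooth solution on $[0,t_*]$ whose support
is bounded in $\xi$. Take any node system of width $h$ in the $(x,\xi)$ plane that has period one in $x$.

We use Strang splitting. For a function $g$ that is periodic in $x$ and has bounded support in $\xi$, put
$$
\nu(x)=\int g(x-\tau\xi/2,\xi)\,d\xi .
$$
Let $F[g]$ be the periodic antiderivative of $\nu-\int_0^1\nu$ with mean zero, and set
$$
X[g](x,\xi)=\Big(x-\tau\xi+\tfrac{\tau^2}{2}F[g](x-\tau\xi/2),\;\;
\xi-\tau F[g](x-\tau\xi/2)\Big).
$$
The scheme is \eqref{eqSL} with $X_n=X[Ru^n]$ and $u^0=Sf(0)$.
The field $F[Ru^n]$ is assumed to be evaluated exactly.

\begin{Theorem}\label{TheVP}
For all sufficiently small $\tau$ and all $h\le\tau$,
$$
\max_{t_n\le t_*}\|u^n-Sf(t_n)\|_\infty\le C\big(\tau^2+h^{2m}/\tau\big).
$$
\end{Theorem}

\noindent{\bf Proof}: Write $f_n=f(t_n)$ and $e^n=u^n-Sf_n$. Assume inductively that
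$\|e^k\|_\infty\le1$ for $k\le n$. Then $\|Ru^k\|_\infty\le C$.

If $u^k$ vanishes for $|\xi|>V_k$, then $Ru^k$ vanishes for $|\xi|>V_k+\rho H$, and
$\|F[Ru^k]\|_{W^{1,\infty}}\le C(1+V_k)$. Since $H\le C\tau$, we may take
$V_{k+1}=V_k+C\tau(1+V_k)$. So the $V_k$ stay bounded, and $\Lip(X_k-\id)\le C\tau$.
For small $\tau$ the linear steps $T_k$ defined by $X_k$ and $\theta=1$ are therefore admissible.

For $k\le n$ we have
\begin{align*}
e^{k+1}=T_ke^k&+\big(T_kSf_k-S(f_k\circ X_k)\big)\\
&+S\big(f_k\circ X_k-f_k\circ X[f_k]\big)+S\big(f_k\circ X[f_k]-f_{k+1}\big).
\end{align*}
The second term is $O(h^{2m})$ by Lemma \ref{LemCons}. The third is at most
$C\tau\|Ru^k-f_k\|_\infty\le C\tau(\|e^k\|_\infty+h^{2m})$, because $F$ is linear.
For the fourth, Taylor expansion and the continuity equation give
$F[f_k]=\mathcal E(t_k+\tau/2)+O(\tau^2)$. Hence $X[f_k]$ is a Verlet step that differs from the
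backward flow by $O(\tau^3)$ for bounded $\xi$. For large $|\xi|$ both functions in this term
vanish. So the fourth term is $O(\tau^3)$.

Theorem \ref{TheStab} now yields
$$
\|e^{n+1}\|_\infty\le C\big(\tau^2+h^{2m}/\tau\big)+C\tau\sum_{k\le n}\|e^k\|_\infty ,
$$
and the same inequality at all earlier times. Gronwall's lemma gives the asserted bound
for $e^{n+1}$. Since $h\le\tau$, this bound is $O(\tau)$, which closes the induction for small $\tau$.\qed

\bigskip\noindent
A bound of this type was known for linear interpolation on triangulations \cite{Bes04}
and for higher orders on uniform grids \cite{BM08}. Theorem \ref{TheVP} covers every
order on arbitrary nodes.

\end{document}
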